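# A short proof of the Riemann–Roch isometry for cofinite Fuchsian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Riemann–Roch isometry of Freixas i Montplet and von Pippich for hyperbolic orbifolds with cusps. We compare Green functions on the surface with Green functions on the cyclic covers attached to its cusps and elliptic points. Both kinds of points are handled by the same argument, and no determinant of a cone or a cusp is computed. The proof also corrects the constant in the original statement. The correct constant is elementary.

## 1. Introduction

### 1.1 The theorem

Let $\Gamma\subset \mathrm{PSL}_2(\mathbb R)$ be a Fuchsian group of finite covolume. Let $X$ be the compactification of $\Gamma\backslash\mathbb H$, and $g$ its genus. The *marked points* $p_1,\dots,p_n$ are the elliptic points and cusps, with orders $m_i\in\{2,3,\dots,\infty\}$. For $m=\infty$ we read $1/m$ and $(\log m)/m$ as $0$. Put
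$$a_i=1-1/m_i,\qquad D=\sum_i a_ip_i .$$

All metrics are conformal, and we identify a metric $\nu$ with its area form. We write $K_\nu$ for its curvature, $\Delta_\nu\ge0$ for its Laplacian and $V_\nu$ for its area. The hyperbolic metric $h$ on $X$ has area $V_h=2\pi(2g-2+\sum a_i)$.

A metric $\nu=\varrho|dz|^2$ gives the norm $\|dz\|^2=2/\varrho$ on $\omega_X$. It also gives a norm $\|\cdot\|_{L^2,\nu}$ on $\det H^\bullet(X,\mathcal O_X)$. This is induced by $\|1\|^2=V_\nu/2\pi$ on $H^0(X,\mathcal O_X)$ and by $\frac i{2\pi}\int\alpha\wedge\bar\alpha$ on $H^1(X,\mathcal O_X)^\vee=H^0(X,\omega_X)$.

Let $\Gamma_i$ be the stabilizer of a point $\tau_i$ above $p_i$. At an elliptic point put $w_i=((\tau-\tau_i)/(\tau-\bar\tau_i))^{m_i}$. At a cusp, conjugate $\Gamma_i$ to the integer translations and put $w_i=e^{2\pi i\tau}$. Then $w_i$ identifies $\Gamma_i\backslash\mathbb H$ with the unit disc, punctured in the second case. Near $p_i$ it is Wolpert's rotationally symmetric coordinate.

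Define three hermitian objects.

* $\psi_W=\bigotimes_i\omega_{X,p_i}^{\otimes(1-m_i^{-2})}$, with $\|dw_i\|=1$.
* $\omega_X(D)_{\rm hyp}$ is the $\mathbb Q$-line bundle $\omega_X(D)$ with the norm induced by $h$. Its Deligne pairing with itself is metrized by Bost's $L^2_1$ theory [B].
* $\det H^\bullet(X,\mathcal O_X)_Q$ has the norm $(C(\Gamma)Z'(1))^{-1/2}\|\cdot\|_{L^2,h}$, where $Z$ is the Selberg zeta function of $\Gamma$ and
$$C(\Gamma)=2\,(2\pi)^{g-1}\left(\frac2e\right)^{V_h/(12\pi)}\prod_{m_i<\infty}m_i^{1/(3m_i)}. \tag{1}$$

Deligne's isomorphism $\delta:\det H^\bullet(X,\mathcal O_X)^{\otimes12}\to\langle\omega_X,\omega_X\rangle$ is canonical up to sign. Bilinearity and adjunction give $\langle\omega_X,\omega_X\rangle\otimes\psi\cong\langle\omega_X(D),\omega_X(D)\rangle$, where $\psi$ is the line underlying $\psi_W$.

**Theorem 1.** *For every Fuchsian group $\Gamma$ of finite covolume, Deligne's isomorphism induces an isometry*
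$$\det H^\bullet(X,\mathcal O_X)_Q^{\otimes12}\otimes\psi_W\ \xrightarrow{\ \sim\ }\ \langle\omega_X(D)_{\rm hyp},\omega_X(D)_{\rm hyp}\rangle .$$

This is the main theorem of [FP], with the same hypotheses and normalizations, **except that the value of $C(\Gamma)$ is corrected**. Only one value can make the map an isometry, and the value printed in [FP, (1.2)] is not (1). (References to [FP] are to the arXiv version.)

For example, if $\Gamma$ is torsion-free with $n$ cusps, the printed $\log C(\Gamma)$ exceeds ours by $n(\frac12-\frac23\log2)$. In that case (1) agrees with the earlier theorem of Freixas i Montplet [F]: it equals $E(g,n)C(g,n)^{1/6}$ in his notation. Section 7 gives an independent numerical check for a group with torsion.

### 1.2 Earlier work and what is new

For smooth metrics the isometry is due to Deligne [D] and Gillet–Soulé [GS]. With cusps and elliptic points, Takhtajan and Zograf [TZ] proved the corresponding curvature identities, which do not determine the constant. The torsion-free case was proved in [F] by degeneration in moduli space. Finski [Fi] developed an analytic theory for general metrics and bundles on surfaces with cusps.

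The only proof I know for general $\Gamma$ is that of [FP]. It uses gluing formulas for determinants, a limit over shrinking caps, and the trace formula with its scattering terms. It also requires long Bessel and Legendre asymptotics for the determinants of a cusp and a cone. Kalvin [K2] showed that the cone determinant in [FP] is incorrect and corrected it. He also proved an anomaly formula for compact conical surfaces [K1], using gluing formulas and Spreafico's determinant of a flat cone.

The new contributions here are the proof, the general formula (1), and the corrected value of $Z'(1)$ for the modular group. The proof uses no gluing formula, no shrinking limit and no Eisenstein series. It evaluates no elliptic or parabolic orbital integral.

The idea is as follows. In dimension two, the metric enters the equation $(\Delta_\nu+\lambda)f=0$ only as a potential. Hence Green functions of the singular metric are dominated by those of one fixed smooth metric. We subtract the Green functions of the cyclic covers $\Gamma_i\backslash\mathbb H$. This cancels all elliptic and parabolic terms, and the maximum principle bounds what is left. Polyakov's variational argument then reduces to Fubini's theorem.

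The variational argument goes back to Polyakov and to [OPS]; for infinite area see [BJP, AAR]. Capping the singular points is also the starting point of [FP]. Subtracting a model heat kernel is familiar from [JL, Fi]. The comparison used here was suggested by the conformal invariance of the Brownian loop measure [LW] and its decomposition by homotopy classes [WX], although the proof uses no probability.

### 1.3 Classical results used

Besides standard facts on heat kernels (§3) and Deligne pairings (§6), we use the following.

**(A) The smooth isometry** [D, GS]. For a smooth metric $\mu$ on $X$ and $\xi\in\det H^\bullet(X,\mathcal O_X)$,
$$\|\delta(\xi^{12})\|_\mu=e^{(2g-2)(12\zeta'(-1)-1/2)}\,\big(2^{(g+2)/3}\det{}'\Delta_\mu\big)^{-6}\,\|\xi\|_{L^2,\mu}^{12}.$$
The power of $2$ converts $\det'\Delta_\mu$ into the determinant of the $\bar\partial$-Laplacian $\frac12\Delta_\mu$.

**(B) The hyperbolic orbital integrals** [I, Ch. 10]. Let $s>1$ and $\lambda=s(s-1)$, and let $G^{\mathbb H}$ be the kernel of $(\Delta+\lambda)^{-1}$ on $\mathbb H$. Then
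$$\int_{\Gamma\backslash\mathbb H}\ \sum_{\gamma\ \rm hyperbolic}G^{\mathbb H}(\tau,\gamma\tau)\;h=\frac d{d\lambda}\log Z(s).$$
Moreover $Z(s)\to1$ as $s\to\infty$, and $Z$ has a simple zero at $s=1$.

**(C) Smooth closed hyperbolic surfaces** [DP, S]. For these,
$$\det{}'\Delta_h=e^{(2g-2)E}Z'(1),\qquad E=2\zeta'(-1)-\tfrac14+\tfrac12\log2\pi .$$
We use this only to identify a universal constant.

## 2. Three metrics

On the unit disc $\mathbb D$ write $w=e^{-v+i\theta}$ with $v>0$. For $1\le m\le\infty$ put
$$h_m=e^{2F_m(v)}(dv^2+d\theta^2),\qquad F_m=-\log\big(m\sinh(v/m)\big),\qquad F_\infty=-\log v .$$
Then $h_1$ is the Poincaré metric of $\mathbb D$, and $h=h_{m_i}$ in the coordinate $w_i$. We have
$$F_m''=e^{2F_m}=F_m'^2-m^{-2}. \tag{2}$$
The function $F_m-F_1$ is nonnegative and extends to a smooth even function of $v$ vanishing at $0$. Its derivative tends to $1-1/m$ at infinity. So (2) gives
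$$\int_{\mathbb D}(h_m-h_1)=2\pi(1-1/m). \tag{3}$$

Let $M_i$ be the unit disc with coordinate $w_i$ and metric $h=h_{m_i}$. Let $M=\bigsqcup_i M_i$, and let $\mathrm{pr}:M\to X$ be the natural projection. Fix $v_0$ so large that $\mathrm{pr}$ embeds the closure of $U=\bigsqcup_i\{|w_i|<e^{-v_0}\}$. We regard $U$ as a subset of both $X$ and $M$.

Choose a smooth function $\chi(v)\in[0,1]$ that equals $1$ for $v\le v_0+1$ and $0$ for large $v$. On $M_i$ put
$$\mu=e^{2\varphi_i}(dv^2+d\theta^2),\qquad \varphi_i=\chi F_{m_i}+(1-\chi)F_1 .$$
Define $\mu$ on $X$ by this formula in $U$ and by $\mu=h$ elsewhere. Then $\mu$ is smooth on $X$ and on $M$, including at the marked points, and
$$h_1\le\mu\le h\ \text{ on }M,\qquad \mu\le h\ \text{ on }X .$$
The form $h-\mu$ has finite mass and compact support in $U$. The ratio $\mu/h_1$ is smooth and positive on each closed disc $\overline{M_i}$. Put
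$$J_i=\int_0^\infty(\varphi_i'^2-F_1'^2)\,dv .$$
The integrand is bounded and vanishes for large $v$.

The analytic content of Theorem 1 is the following exact identity, proved in §§3–5.

**Theorem 2.**
$$\log\frac{\det'\Delta_\mu}{V_\mu}=\log\frac{Z'(1)}{V_h}+(2g-2)E-\frac16\sum_iJ_i .$$

## 3. Green functions

Let $H_\nu(t,x,y)$ be the minimal heat kernel of a metric $\nu$. It is the increasing limit of the Dirichlet heat kernels of an exhaustion, and it is the heat kernel of the Friedrichs Laplacian. Removing a closed discrete set does not change it. For singular metrics we work on the complement of the marked points, and $x,y$ always denote unmarked points.

We use two standard facts; see [Ch, Gr, CGT].

**(H1)** The difference
$$H_\nu(t,x,y)-\frac1{4\pi t}e^{-d_\nu(x,y)^2/4t}$$
is bounded for all $t>0$ and all $x,y$ near a given point. For $x=y$ it tends to $K_\nu(x)/12\pi$ as $t\to0$.

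Suppose that $\nu$ has *bounded geometry*: it is complete, has positive injectivity radius, and its curvature is bounded with all derivatives. Then the difference is bounded for all $t,x,y$, by a constant depending only on these geometric bounds.

For $t\le1$ this follows from the usual parametrix and Duhamel's formula. For $t\ge1$ it follows from $H_\nu(t,x,y)^2\le H_\nu(1,x,x)H_\nu(1,y,y)$.

**(H2)** As $t\to\infty$, $H_\nu(t,x,x)$ tends to $1/V_\nu$ for a metric of finite area on $X$ minus the marked points. It tends to $0$ on a connected surface of infinite area.

Indeed, by the spectral theorem the limit is the kernel of the projection onto $\ker\Delta_\nu$. This space consists of the constants in the form domain. It contains $1$ in the first case, because points have zero capacity, and it is zero in the second.

Define the Green function and its regular part by
$$G_\nu(x,y)=\int_0^\infty e^{-t}H_\nu(t,x,y)\,dt,\qquad r_\nu(x)=\int_0^\infty e^{-t}\Big(H_\nu(t,x,x)-\frac1{4\pi t}\Big)dt .$$
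The kernel $G_\nu$ is symmetric and nonnegative, and $\int G_\nu(x,\cdot)\,\nu\le1$.

Replacing $\nu$ by $\lambda\nu$ amounts to replacing $e^{-t}$ by $e^{-\lambda t}$. Thus $G_{\lambda\nu}$ is the kernel of $(\Delta_\nu+\lambda)^{-1}$. By (H1) and (H2),
$$\lim_{\lambda\to\infty}\lambda\, r_{\lambda\nu}(x)=\frac{K_\nu(x)}{12\pi},\qquad \lim_{\lambda\to0}\lambda\, r_{\lambda\nu}(x)=\frac1{V_\nu}, \tag{4}$$
where the last limit is $0$ for infinite area. By (H1) and dominated convergence, there is a universal constant $c_0$ such that
$$G_\nu(x,y)=-\frac1{2\pi}\log d_\nu(x,y)+c_0+r_\nu(x)+o(1)\qquad(y\to x). \tag{5}$$

The function $G_\nu$ is the minimal Green function of the operator $f\mapsto-d{*}df+f\nu$, whose first term does not depend on $\nu$. So for metrics $\alpha\le\beta$ we have the resolvent identity
$$G_\alpha(x,y)-G_\beta(x,y)=\int G_\alpha(x,z)\,G_\beta(z,y)\,(\beta-\alpha)(z)\ \ge0 . \tag{6}$$
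It holds on each domain of an exhaustion, and passes to the limit by monotone convergence. Letting $y\to x$ and using (5) gives
$$r_\beta(x)-r_\alpha(x)=\frac1{4\pi}\log\frac\beta\alpha(x)-\int G_\alpha(x,z)\,G_\beta(x,z)\,(\beta-\alpha)(z). \tag{7}$$
The limit may be taken under the integral: near $x$ the singularities are logarithmic, and away from $x$ Harnack's inequality gives domination.

## 4. Varying the metric

Let $W$ be the measure space obtained by gluing $X$ and $M$ along $U$. It is the disjoint union of $U$, $X\setminus U$ and $M\setminus U$. Functions and kernels on $X$ or $M$ are extended to $W$ by zero. A superscript indicates the surface on which they are computed.

We treat two families $\nu_u=\nu_0+u\sigma$, $0\le u\le1$, at once.

**Case I**, on $M_i$. Take $\nu_0=h_1$ and $\nu_1=\mu$, and put
$$R=r^M_{\lambda\nu_u},\qquad k=(G^M_{\lambda\nu_u})^2 .$$

**Case II**, on $W$. Take $\nu_0=\mu$ and $\nu_1=h$, and put
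$$R=r^X_{\lambda\nu_u}-r^M_{\lambda\nu_u},\qquad k=(G^X_{\lambda\nu_u})^2-(G^M_{\lambda\nu_u})^2 .$$

In both cases $\sigma\ge0$ has finite mass, $k$ is symmetric, and $\nu_0$ has bounded geometry on each surface involved.

**Lemma 3.** *In both cases there is a constant $C$ such that, for all $\lambda>0$, $u\in[0,1]$ and $x\in\operatorname{supp}\sigma$,*
$$|R(x)|\le C\lambda^{-1},\qquad \int|k(x,y)|\,\nu_u(y)\le C(\lambda^{-1}+\lambda^{-2}).$$

*Proof.* *Case I.* The ratio $\nu_u/h_1$ is smooth and positive on $\overline{M_i}\times[0,1]$. So the metrics $\nu_u$ have uniformly bounded geometry. Both bounds follow from (H1), since the semigroup law gives
$$\int k(x,y)\,\nu_u(y)=\int_0^\infty te^{-\lambda t}H_{\nu_u}(t,x,x)\,dt .$$

*Case II.* Write $G^Y=G^Y_{\lambda\nu_u}$ for $Y=X,M$. The support of $\sigma$ is at positive $\mu$-distance from $Y\setminus U$. By (6), and by (H1) for the smooth metric $\mu$,
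$$0\le G^Y(x,y)\le G^Y_{\lambda\mu}(x,y)\le C/\lambda\qquad(y\in Y\setminus U).$$
We claim that
$$|G^X(x,y)-G^M(x,y)|\le C/\lambda\qquad\text{for all }y\in W,\ y\ne x. \tag{8}$$
Only $y\in U$ remains to be considered. Take the Dirichlet Green functions with pole $x$ of the two domains
$$X\setminus\bigcup_i\{|w_i|\le\varepsilon\},\qquad \bigsqcup_i\{\varepsilon<|w_i|<1-\varepsilon\}\subset M .$$
Their difference is a smooth solution of $(\Delta_{\nu_u}+\lambda)f=0$ on $U\setminus\bigcup_i\{|w_i|\le\varepsilon\}$. It vanishes on the inner circles and is bounded by $C/\lambda$ on $\partial U$. Apply the maximum principle and let $\varepsilon\to0$ to get (8).

Letting $y\to x$ in (8) and using (5) gives $|R(x)|\le C/\lambda$. Also $|k|\le C\lambda^{-1}(G^X+G^M)$ and $\int G^Y(x,\cdot)\,\nu_u\le1/\lambda$. This gives the second bound. ∎

**Lemma 4.** *The integrals*
$$\Psi_i(\lambda)=\int_{M_i}\big(r^M_{\lambda\mu}\,\mu-r^M_{\lambda h_1}\,h_1\big),\qquad \Psi(\lambda)=\int_W\Big((r^X_{\lambda h}-r^M_{\lambda h})\,h-(r^X_{\lambda\mu}-r^M_{\lambda\mu})\,\mu\Big)$$
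*converge absolutely for every $\lambda>0$. As improper integrals,*
$$\int_0^\infty\Psi_i\,d\lambda=\frac{J_i}6,\qquad\int_0^\infty\Psi\,d\lambda=\log\frac{V_\mu}{V_h}.$$

*Proof.* First work on a single surface, fix $x$, and write $G=G_{\lambda\nu_u}$ and $r=r_{\lambda\nu_u}$. By (6), $G\le G_{\lambda\nu_0}$. The function $G_{\lambda\nu_0}(x,\cdot)$ is $\nu_0$-integrable, has a logarithmic singularity at $x$, and is bounded away from $x$. Hence it lies in $L^2(\nu_0+\sigma)$.

By (6) and the Cauchy–Schwarz inequality, $G(x,y)$ is therefore continuous in $(\lambda,u)$. By (7) and dominated convergence, $r(x)$ is $C^1$ in $(\lambda,u)$, with
$$\partial_ur(x)=\frac1{4\pi}\frac\sigma{\nu_u}(x)-\lambda\int G(x,y)^2\sigma(y),\qquad \partial_\lambda r(x)=\frac1{4\pi\lambda}-\int G(x,y)^2\nu_u(y).$$

Put $c=1/4\pi$ in Case I. Put $c=0$ in Case II, where the explicit terms for $X$ and $M$ cancel on $\operatorname{supp}\sigma$. In both cases,
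$$\partial_u(R\,\nu_u)(x)=(R+c)\,\sigma(x)-\lambda\,\nu_u(x)\int k(x,y)\,\sigma(y),$$
$$\partial_\lambda(\lambda R\,\sigma)(x)=(R+c)\,\sigma(x)-\lambda\,\sigma(x)\int k(x,y)\,\nu_u(y).$$
By Lemma 3 and the symmetry of $k$, both right sides are absolutely integrable in $x$. The bounds are uniform in $u$ and locally uniform in $\lambda$. By Fubini's theorem, *the two right sides have the same integral*.

Integrating the first line over $u$ proves the absolute convergence. Integrating both lines over $x$, $u$ and $\lambda\in[\lambda_0,\lambda_1]$ gives
$$\int_{\lambda_0}^{\lambda_1}d\lambda\int\big[R\,\nu_u\big]_{u=0}^{u=1}=B(\lambda_1)-B(\lambda_0),\qquad B(\lambda)=\int_0^1du\int\lambda R\,\sigma .$$
Since $|\lambda R|\le C$ on $\operatorname{supp}\sigma$, the limits of $B$ follow from (4) by dominated convergence.

In Case II the two curvatures agree on $U$, so $B(\infty)=0$. The discs $M_i$ have infinite area, so
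$$B(0)=\int_0^1\frac{V_h-V_\mu}{V_\mu+u(V_h-V_\mu)}\,du=\log\frac{V_h}{V_\mu}.$$

In Case I we have $B(0)=0$. Write $\nu_u=e^{2\Phi}dv\,d\theta$, with a dot for $\partial_u$ and a prime for $\partial_v$. Then $K_{\nu_u}\sigma=-2\dot\Phi\,\Phi''\,dv\,d\theta$, and
$$B(\infty)=-\frac13\int_0^1\!\!\int_0^\infty\dot\Phi\,\Phi''\,dv\,du=\frac13\int_0^1\!\!\int_0^\infty\dot\Phi'\,\Phi'\,dv\,du=\frac{J_i}6 .$$
There are no boundary terms: $\dot\Phi=0$ for large $v$, while $\dot\Phi=O(v^2)$ and $\Phi'=O(1/v)$ as $v\to0$. ∎

## 5. Proof of Theorem 2

The Poincaré disc is homogeneous, so $\rho(\lambda)=r_{\lambda h_1}$ is a constant function on it. Put $P(\lambda)=\int_Xr^X_{\lambda\mu}\,\mu$.

**Lemma 5.** *For $\lambda=s(s-1)$ with $s>1$,*
$$\frac d{d\lambda}\log Z(s)=P+\Psi-\sum_i\Psi_i-2\pi(2g-2)\rho . \tag{9}$$

*Proof.* We integrate the form
$$\Omega=\big((r^X_{\lambda h}-\rho)1_X-(r^M_{\lambda h}-\rho)1_M\big)\,h$$
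over $W$ in two ways.

First, $\Omega$ is the integrand of $\Psi$ plus
$$(r^X_{\lambda\mu}\,\mu-\rho h)1_X-(r^M_{\lambda\mu}\,\mu-\rho h_1)1_M+\rho\,(h-h_1)1_M .$$
By Lemma 4 and (3), each term is absolutely integrable. Since $V_h-2\pi\sum a_i=2\pi(2g-2)$, the integral of $\Omega$ is the right side of (9).

Second, the method of images gives
$$r^X_{\lambda h}-\rho=\sum_{\gamma\in\Gamma\setminus\{1\}}G^{\mathbb H}(\tau,\gamma\tau),\qquad q:=r^M_{\lambda h}-\rho=\sum_{\gamma\in\Gamma_i\setminus\{1\}}G^{\mathbb H}(\tau,\gamma\tau)\quad\text{on }M_i .$$
All terms are positive. An elliptic or parabolic element has exactly one fixed point in $\mathbb H\cup\partial\mathbb H$. So these elements form the disjoint union of the sets $\kappa^{-1}(\Gamma_i\setminus\{1\})\kappa$, over all $i$ and $\kappa\in\Gamma_i\backslash\Gamma$. Their contribution to the first sum at $x\in X$ is therefore $\sum_{\mathrm{pr}(y)=x}q(y)$.

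For $x\in U$, the term $y=x$ is exactly what is subtracted in $\Omega$. Thus
$$\Omega=\Big(\sum_{\gamma\ \rm hyperbolic}G^{\mathbb H}(\tau,\gamma\tau)+\sum_{y\in M\setminus U,\ \mathrm{pr}(y)=x}q(y)\Big)h\quad\text{on }X,$$
and $\Omega=-q\,h$ on $M\setminus U$.

The integral of the second sum unfolds to $\int_{M\setminus U}q\,h$, which is finite because $\Omega$ is absolutely integrable. It cancels the integral of $\Omega$ over $M\setminus U$. By (B), what remains is the left side of (9). ∎

We now integrate (9) in $\lambda$. Say that a function $f(\lambda)$ has *finite part* $\operatorname{fp}f=b$ if
$$\int_{\lambda_0}^{\lambda_1}f\,d\lambda=b+b_0\log\lambda_0+b_1\log\lambda_1+o(1)\qquad(\lambda_0\to0,\ \lambda_1\to\infty)$$
for some constants $b_0,b_1$. The finite part is linear, and it equals the improper integral when that converges. By (B), and since $s-1\sim\lambda$ as $\lambda\to0$, the left side of (9) has finite part $-\log Z'(1)$.

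Next we show that $\operatorname{fp}P=-\log\det'\Delta_\mu$. By the heat expansion on the closed surface $(X,\mu)$, there is a constant $b$ such that
$$\operatorname{Tr}e^{-t\Delta_\mu}-\frac{V_\mu}{4\pi t}=1+be^{-t}+f(t),\qquad f(t)=O(\min(t,1/t)).$$
Near $z=0$ the spectral zeta function is $b+\Gamma(z)^{-1}\int_0^\infty f(t)t^{z-1}dt$, where $\Gamma(z)$ is Euler's function. Hence $-\log\det'\Delta_\mu=\int_0^\infty f(t)\,dt/t$. On the other hand,
$$P(\lambda)=\frac1\lambda+\frac b{\lambda+1}+\int_0^\infty e^{-\lambda t}f(t)\,dt .$$
The first two terms have finite part $0$, and the third has integral $\int_0^\infty f(t)\,dt/t$. This proves the claim.

Finally, the function $\rho$ does not depend on the group. Apply (9) to one smooth closed hyperbolic surface, for which $M$ is empty, $\mu=h$ and $\Psi=0$. This shows that $\operatorname{fp}\rho$ exists, and (C) gives $-2\pi\operatorname{fp}\rho=E$.

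Taking finite parts in (9) for our group and using Lemma 4, we obtain
$$-\log Z'(1)=-\log\det{}'\Delta_\mu+\log\frac{V_\mu}{V_h}-\frac16\sum_iJ_i+(2g-2)E .$$
This is Theorem 2. ∎

## 6. Proof of Theorem 1

The metrized Deligne pairing is symmetric and bimultiplicative. For smooth hermitian line bundles it obeys two rules [D].

**(D1)** Under the isomorphism $\langle L,\mathcal O(p)\rangle\cong L|_p$, the function $-\log\|\cdot\|$ of the pairing is that of $L|_p$ plus $\int(-\log\|1_p\|)\,c_1(L)$. Here $1_p$ is the canonical section of $\mathcal O(p)$.

**(D2)** Multiplying the norm of $L$ by $e^{-f}$ increases $-\log\|\cdot\|$ on $\langle L,L\rangle$ by
$$2\int f\,c_1(L)-\frac1{2\pi}\int df\wedge *df .$$

Bost's pairing is the continuous extension to $f$ in the Sobolev space $L^2_1(X)$ [B, §5]. So (D2) also holds for such $f$.

**Lemma 6.** *Let $0\ne\eta\in\langle\omega_X,\omega_X\rangle$. Let $\tilde\eta$ be the image of $\eta\otimes\bigotimes_i dw_i^{\,1-m_i^{-2}}$ in $\langle\omega_X(D),\omega_X(D)\rangle$. Then*
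$$-\log\|\tilde\eta\|_{\rm hyp}=-\log\|\eta\|_\mu+\sum_i\Big(J_i+a_i(\log2-1)+\frac{2\log m_i}{m_i}\Big).$$

*Proof.* Put $\ell(v)=(1-\chi(v))\,v$. Give $\mathcal O(p_i)$ the smooth norm with $-\log\|1_{p_i}\|=\ell$ on the $i$-th component of $U$ and $0$ elsewhere. Together with $\mu$, this gives a smooth norm on $\omega_X(D)$.

Work in one component of $U$ and drop the index $i$. At $p$ we have $\|1_p/w\|=1$. We also have $\|dw\|_\mu^2=\frac12$ there, because $\mu=h_1$ near $p$. The Chern forms of $\omega_X$ and $\mathcal O(p)$ are $\varphi''\,dv\,d\theta/2\pi$ and $\ell''\,dv\,d\theta/2\pi$.

The hyperbolic norm on $\omega_X(D)$ is $e^{-f}$ times the smooth one, where
$$f=F_m-\varphi-a\ell .$$
This function vanishes for $v\le v_0+1$. At infinity $f'=O(1/v)$, so $f\in L^2_1(X)$.

Expand the smooth pairing by bilinearity. By (D1), the terms $\langle\mathcal O(p_i),\mathcal O(p_j)\rangle$ with $i\ne j$ are isometrically trivial. Apply (D1) to $\langle\omega_X,\mathcal O(p)\rangle^{2a}$ and $\langle\mathcal O(p),\mathcal O(p)\rangle^{a^2}$. Adjunction identifies $1_p/w$ with $(dw)^{-1}$, and $2a-a^2=1-m^{-2}$. Then apply (D2). We find that $p$ contributes
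$$N=a\log2+\int_0^\infty\Big(2a\ell\varphi''+a^2\ell\ell''+2f(\varphi+a\ell)''-f'^2\Big)dv$$
to $-\log\|\tilde\eta\|_{\rm hyp}+\log\|\eta\|_\mu$.

Integrate by parts on $[0,T]$ and use $\varphi+a\ell+f=F_m$. The integral becomes
$$\Big(2a\ell\varphi'+a^2\ell\ell'+2f(\varphi+a\ell)'\Big)(T)-\int_0^T(F_m'^2-\varphi'^2)\,dv .$$

For large $T$ we have $\ell(T)=T$, $\ell'(T)=1$ and $\varphi'(T)=-1+O(e^{-2T})$. Also $f(T)\to-\log m$ if $m<\infty$, and $f(T)=O(\log T)$ if $m=\infty$. In both cases the boundary term is
$$-(1-m^{-2})T+\frac{2\log m}m+o(1).$$
By (2), $F_m'^2-F_1'^2=(F_m-F_1)''-(1-m^{-2})$. Therefore
$$\int_0^T(F_m'^2-\varphi'^2)\,dv=a-(1-m^{-2})T-J+o(1).$$
Subtracting gives $N=J+a(\log2-1)+2(\log m)/m$. ∎

*Proof of Theorem 1.* Take $\xi\ne0$ and $\eta=\delta(\xi^{12})$. By definition,
$$\|\xi\|^2_{L^2,\mu}/V_\mu=\|\xi\|^2_{L^2,h}/V_h .$$
So (A) and Theorem 2 give
$$-\log\|\eta\|_\mu=6\log Z'(1)-12\log\|\xi\|_{L^2,h}+(2g+4)\log2+(2g-2)(3\log2\pi-1)-\sum_iJ_i .$$
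Here we used $6E-12\zeta'(-1)+\frac12=3\log2\pi-1$.

Insert this in Lemma 6. The $J_i$ cancel, and the remaining constants add up to
$$6\log2+6(g-1)\log2\pi+\Big(2g-2+\sum_ia_i\Big)(\log2-1)+\sum_i\frac{2\log m_i}{m_i}=6\log C(\Gamma).$$
Thus $\|\tilde\eta\|_{\rm hyp}=(C(\Gamma)Z'(1))^{-6}\|\xi\|_{L^2,h}^{12}=\|\xi\|_Q^{12}$. Since each $dw_i$ has norm $1$ in $\psi_W$, the map is an isometry. ∎

## 7. The modular group

Correcting the constant changes the main application in [FP]. In this section $\Gamma(\cdot)$ with a numerical argument is Euler's function.

**Corollary 7.** *For $\mathrm{PSL}_2(\mathbb Z)$,*
$$Z'(1)=2^{-19/12}\,3^{-5/18}\,\pi^{-5/6}\;\Gamma(\tfrac14)\,\Gamma(\tfrac13)^{8/3}\,e^{2\zeta'(-1)/3}\approx4.25858 .$$

*Proof.* Use $\mathbb P^1_{\mathbb Z}$ with coordinate $j$ and the sections $j=\infty,1728,0$, of orders $\infty,2,3$. Deligne's isomorphism and adjunction are defined over $\mathbb Z$. Only the last two sections meet, and their finite intersection number is $\log1728$. We have $\|1\|_{L^2,h}^2=1/6$, and the constant (1) is
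$$C=\pi^{-1}(2/e)^{1/36}\,2^{1/6}\,3^{1/9}.$$

Let $A_m=|dj/dw|$ at the point of order $m$. The cusp contributes nothing to the arithmetic degree of $\psi_W$, because $1/j=w+O(w^2)$ there. Taking arithmetic degrees in Theorem 1 gives
$$6\log\big(6\,C\,Z'(1)\big)-\tfrac34\log A_2-\tfrac89\log A_3+\tfrac23\log1728=\omega_X(D)_{\rm hyp}^2 , \tag{10}$$
where the right side is the arithmetic self-intersection number.

We use Ramanujan's formulas for the derivatives of $E_4$ and $E_6$, together with the classical values
$$E_4(i)=\frac{3\,\Gamma(\frac14)^8}{(2\pi)^6},\qquad E_6(e^{2\pi i/3})=\frac{27\,\Gamma(\frac13)^{18}}{2^9\pi^{12}} .$$
They give
$$A_2=1728\,(2\pi)^2E_4(i)=2^23^4\pi^{-4}\,\Gamma(\tfrac14)^8,$$
$$A_3=1728\,(2\pi/\sqrt3)^3E_6(e^{2\pi i/3})=3^{9/2}\pi^{-9}\,\Gamma(\tfrac13)^{18}.$$

Let $\Delta(\tau)$ be the discriminant form. The section
$$\frac{dj^6}{j^4(j-1728)^3}=\Delta(\tau)(2\pi i\,d\tau)^6$$
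identifies $\omega_X(D)^{6}$ with $\mathcal O(\infty)$ over $\mathbb Z$. Its hyperbolic norm is $\frac18|\Delta(\tau)|(4\pi\operatorname{Im}\tau)^6$, which is one eighth of the Petersson norm. By the theorem of Bost and Kühn [Ku, Thm. 6.1], the self-intersection number for the Petersson norm is $144\zeta'(-1)-6$. Hence
$$36\,\omega_X(D)^2_{\rm hyp}=144\zeta'(-1)-6+2\log8 .$$
Substituting these values in (10) gives the result. ∎

**A numerical check** (not used in any proof). Mayer [M] proved that $Z(s)=\det(1-\mathcal L_s^2)$ for the modular group, where $\mathcal L_s$ is the transfer operator of the Gauss map. At $s=1$ its leading eigenvalue is $1$, with derivative $-\pi^2/(6\log2)$. Hence
$$Z'(1)=\frac{\pi^2}{3\log2}\prod_{k\ge2}(1-\lambda_k^2),$$
where the $\lambda_k$ are the other Gauss–Kuzmin–Wirsing eigenvalues. Their known absolute values are
$$0.3036630,\ \ 0.1008845,\ \ 0.0354962,\ \ 0.0128438,\ \ 0.0047178,\ \ 0.0017487,\ \ 0.0006520,\ \dots$$
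These give $Z'(1)\approx4.25858$, in agreement with Corollary 7. The formula printed in [FP, Thm. 10.2] gives about $0.60$.

## References

[AAR] P. Albin, C. Aldana, F. Rochon, *Ricci flow and the determinant of the Laplacian on non-compact surfaces*, Comm. PDE 38 (2013), 711–749.

[B] J.-B. Bost, *Potential theory and Lefschetz theorems for arithmetic surfaces*, Ann. Sci. ENS 32 (1999), 241–312.

[BJP] D. Borthwick, C. Judge, P. Perry, *Determinants of Laplacians and isopolar metrics on surfaces of infinite area*, arXiv:math/0111211.

[CGT] J. Cheeger, M. Gromov, M. Taylor, *Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds*, J. Differential Geom. 17 (1982), 15–53.

[Ch] I. Chavel, *Eigenvalues in Riemannian Geometry*, Academic Press, 1984.

[D] P. Deligne, *Le déterminant de la cohomologie*, Contemp. Math. 67 (1987), 93–177.

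[DP] E. D'Hoker, D. H. Phong, *On determinants of Laplacians on Riemann surfaces*, Comm. Math. Phys. 104 (1986), 537–545.

[F] G. Freixas i Montplet, *An arithmetic Riemann–Roch theorem for pointed stable curves*, Ann. Sci. ENS 42 (2009), 335–369; arXiv:0710.3374.

[Fi] S. Finski, *Analytic torsion for surfaces with cusps I, II*, arXiv:1812.10442, 1812.11739; *Quillen metric for singular families of Riemann surfaces with cusps and compact perturbation theorem*, arXiv:1911.09087.

[FP] G. Freixas i Montplet, A.-M. von Pippich, *Riemann–Roch isometries in the non-compact orbifold setting*, J. Eur. Math. Soc. 22 (2020), 3491–3564; arXiv:1604.00284.

[Gr] A. Grigor'yan, *Heat Kernel and Analysis on Manifolds*, AMS/IP, 2009.

[GS] H. Gillet, C. Soulé, *An arithmetic Riemann–Roch theorem*, Invent. Math. 110 (1992), 473–543.

[I] H. Iwaniec, *Spectral Methods of Automorphic Forms*, 2nd ed., AMS, 2002.

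[JL] J. Jorgenson, R. Lundelius, *A regularized heat trace for hyperbolic Riemann surfaces of finite volume*, Comment. Math. Helv. 72 (1997), 636–659.

[K1] V. Kalvin, *Polyakov–Alvarez type comparison formulas for determinants of Laplacians on Riemann surfaces with conical singularities*, arXiv:1910.00104.

[K2] V. Kalvin, *Determinant of Friederichs Dirichlet Laplacians on 2-dimensional hyperbolic cones*, arXiv:2011.05407.

[Ku] U. Kühn, *Generalized arithmetic intersection numbers*, J. Reine Angew. Math. 534 (2001), 209–236.

[LW] G. Lawler, W. Werner, *The Brownian loop soup*, Probab. Theory Related Fields 128 (2004), 565–588.

[M] D. Mayer, *The thermodynamic formalism approach to Selberg's zeta function for PSL(2,Z)*, Bull. Amer. Math. Soc. 25 (1991), 55–60.

[OPS] B. Osgood, R. Phillips, P. Sarnak, *Extremals of determinants of Laplacians*, J. Funct. Anal. 80 (1988), 148–211.

[S] P. Sarnak, *Determinants of Laplacians*, Comm. Math. Phys. 110 (1987), 113–120.

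[TZ] L. Takhtajan, P. Zograf, *A local index theorem for families of $\bar\partial$-operators on punctured Riemann surfaces and a new Kähler metric on their moduli spaces*, Comm. Math. Phys. 137 (1991), 399–426; *Local index theorem for orbifold Riemann surfaces*, Lett. Math. Phys. 109 (2019), 1119–1143, with a correction in 114 (2024), article 60.

[WX] Y. Wang, Y. Xue, *The Brownian loop measure on Riemann surfaces and applications to length spectra*, arXiv:2406.09108.
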